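\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Scal}{\operatorname{Scal}}
\renewcommand{\d}{\, \mathrm{d}}

\begin{document}

\begin{abstract}
We prove that a complete Riemannian manifold is isometric to $\R^n$ if the balls centred at a single point have Euclidean volume and the geodesics through that point have no conjugate points.
For a real analytic metric, small balls suffice to give flatness.
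This proves the Gray--Vanhecke volume conjecture for such metrics in every dimension.

Without assumptions on conjugate points, we show that a complete manifold whose balls all have Euclidean volume is $\R^n$, unless the geodesics from every point with a cut locus focus degenerately at the injectivity radius.
The general conjecture remains open.
\end{abstract}

\title{One-point rigidity for the Gray--Vanhecke volume conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Gray \cite{gray} computed the first terms of the expansion
\begin{equation*}
	\vol B(p,r)=\omega_n r^n\left(1-\frac{\Scal(p)}{6(n+2)}r^2+\cdots\right)
\end{equation*}
in a Riemannian $n$-manifold, where $\omega_n$ is the volume of the Euclidean unit ball.
Gray and Vanhecke \cite{gray-vanhecke} then conjectured that the manifold is flat if
\begin{equation}
	\label{euclidean}
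	\vol B(p,r)=\omega_n r^n
\end{equation}
for every $p$ and all sufficiently small $r$.
They verified this in dimension at most 3, when the Ricci curvature has a sign, for conformally flat metrics and in several other cases.
See Park \cite{park} for compact 4-manifolds.
The first few coefficients do not decide the question: Kowalski \cite{kowalski} found non-flat spaces in which \eqref{euclidean} holds up to a factor $1+O(r^{16})$.
One may also assume \eqref{euclidean} for \emph{all} radii, a setting considered by Sturm \cite{sturm}.
To our knowledge this global form of the conjecture is open as well.

We prove the global form, and the original form for real analytic metrics, under a hypothesis on the geodesics through one point.
We do not settle either form in full, and \Cref{thm:global} describes the case of the global form that is left.

The link between conjugate points and flatness goes back to Hopf \cite{hopf} and Green \cite{green}.
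They proved that a closed manifold without conjugate points has non-positive total scalar curvature, with equality only if it is flat.
Croke \cite{croke} showed that its universal cover has at least Euclidean volume growth, again with rigidity.
These arguments average over a compact manifold.
Compactness was removed by Bangert and Emmerich \cite{bangert-emmerich} in dimension 2.
In higher dimensions there are rigidity theorems under integrability or decay conditions at infinity, due to Innami \cite{innami} and to Guillarmou, Mazzucchelli and Tzou \cite{gmt}.
Recently Li \cite{li} proved Berger's conjectures on the volume of balls in manifolds with a lower bound on the injectivity radius.

The hypotheses of these results constrain geodesics that pass far from the centre of the ball.
We only use those that pass through the centre, and make no assumption on curvature or on the behaviour at infinity.
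We call $p$ \emph{disconjugate} if no geodesic $\gamma\colon\R\to M$ with $\gamma(0)=p$ has a pair of conjugate points.

\begin{theorem}
	\label{thm:one-point}
	Let $M$ be a complete Riemannian $n$-manifold and let $p\in M$ be disconjugate.
	\begin{enumerate}
		\item \label{item:all-radii} If \eqref{euclidean} holds at $p$ for every $r>0$, then $M$ is isometric to $\R^n$.
		\item \label{item:analytic} If the metric is real analytic and \eqref{euclidean} holds at $p$ for all sufficiently small $r$, then $M$ is flat.
	\end{enumerate}
\end{theorem}

The proof rests on an identity, \Cref{prop:identity}, which also gives a sharp inequality.
It may be viewed as a version of the Hopf--Green inequality that holds at each point separately, with the average over points replaced by an average over radii.

\begin{theorem}
	\label{thm:inequality}
	Let $M$ be a complete, simply connected Riemannian $n$-manifold and let $p\in M$ be disconjugate.
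	Then
	\begin{equation*}
		\int_0^\infty \frac{\vol B(p,r)-\omega_n r^n}{r^{n+2}}\d r\in[0,\infty],
	\end{equation*}
	and the integral vanishes if and only if $M$ is isometric to $\R^n$.
\end{theorem}

When \eqref{euclidean} holds for all centres and radii, it places a strong restriction on the conjugate points that can occur.
We call a cut point $q$ of $p$ \emph{degenerate} if infinitely many minimising geodesics join $p$ to $q$, or if $q$ is conjugate to $p$ with multiplicity at least 2 along a minimising geodesic.

\begin{theorem}
	\label{thm:global}
	Let $M$ be a complete Riemannian $n$-manifold that satisfies \eqref{euclidean} for every $p\in M$ and $r>0$.
	Then either $M$ is isometric to $\R^n$, or both of the following hold.
	\begin{enumerate}
		\item No point of $M$ is disconjugate. In particular, $\inj(p)<\infty$ for some $p$.
		\item Every $p$ with $\inj(p)<\infty$ has a degenerate cut point at distance $\inj(p)$.
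	\end{enumerate}
\end{theorem}

The conjecture has an analogue for each space form, and we determine when the one-point statement carries over.

\begin{theorem}
	\label{thm:space-forms}
	Let $M$ be a complete Riemannian $n$-manifold in which every geodesic segment of length $\pi$ with midpoint $p$ is minimising.
	Suppose that, for each $r<\pi/2$, the volume of $B(p,r)$ is at most that of a ball of radius $r$ in the unit $n$-sphere.
	Then $B(p,\pi/2)$ is isometric, as a Riemannian manifold, to an open unit hemisphere.

	In contrast, for each $n\geq 3$ there is a complete metric on $\R^n$ of negative, non-constant sectional curvature in which every ball centred at $0$ has the volume of the hyperbolic ball of the same radius.
\end{theorem}

If $\inj(M)\geq\pi$, Li's theorem gives the first conclusion from the single radius $\pi/2$.
The point of \Cref{thm:space-forms} is that only the geodesics through $p$ are involved.

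The paper is organised in the following way.
\Cref{sec:prelims} collects the facts about Jacobi tensors and volume that we need.
In \Cref{sec:identity} we prove the identity and \Cref{thm:inequality}.
In \Cref{sec:cut} we show that the volume of $B(p,r)$ cannot be smooth in $r$ at the injectivity radius if no nearest cut point is degenerate.
\Cref{sec:conjecture} combines these results to prove \Cref{thm:one-point,thm:global}.
\Cref{sec:space-forms} contains the proof of \Cref{thm:space-forms} and examples concerning the hypotheses of \Cref{thm:one-point}.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $(M,g)$ is a smooth, complete, connected Riemannian manifold without boundary, of dimension $n\geq 2$, and $m=n-1$.
We use standard facts about Jacobi fields, the index form and the cut locus, for which we refer to \cite{sakai}.

\subsection{Jacobi tensors}

For a unit tangent vector $v$, let $\gamma_v$ be the geodesic with $\gamma_v'(0)=v$.
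We identify $\gamma_v'(t)^\perp$ with $v^\perp$ by parallel transport.
Normal Jacobi fields are then the solutions of $Y''+R_vY=0$, where $R_v(t)$ is a symmetric endomorphism of $v^\perp$.

\begin{definition}
	Let $A_v$ and $C_v$ be the endomorphism valued solutions of the Jacobi equation with
	\begin{equation*}
		A_v(0)=0,\quad A_v'(0)=I,\qquad C_v(0)=I,\quad C_v'(0)=0.
	\end{equation*}
	For $t>0$ less than the first conjugate time of $\gamma_v$, set
	\begin{equation*}
		H_v(t)=A_v(t)^{-1}C_v(t).
	\end{equation*}
\end{definition}

The multiplicity of $\gamma_v(t)$ as a conjugate point is $\dim\ker A_v(t)$.
As $t\to0$, uniformly over the unit vectors at a given point,
\begin{equation}
	\label{expansions}
	A_v(t)=tI+O(t^3),\qquad C_v(t)=I+O(t^2),\qquad H_v(t)=t^{-1}I+O(t).
\end{equation}
If $0<t<\inj(\gamma_v(0))$ then, on vectors normal to $\gamma_v$, the Hessian of $d(\gamma_v(0),\cdot)$ at $\gamma_v(t)$ is $A_v'(t)A_v(t)^{-1}$ and the Hessian of $d(\gamma_v(t),\cdot)$ at $\gamma_v(0)$ is $H_v(t)$.

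The next two lemmas are classical, and underlie Green's construction of stable Jacobi fields \cite{green}.

\begin{lemma}
	\label{lem:derivative}
	Wherever $H_v$ is defined, $H_v'=-(A_v^TA_v)^{-1}$.
\end{lemma}

\begin{proof}
	We omit the subscript.
	Since $R$ is symmetric, $X'^TY-X^TY'$ is constant for any two solutions $X,Y$.
	Hence $A'^TA=A^TA'$ and $A'^TC-A^TC'=I$.
	The first identity gives $A'A^{-1}=(A^T)^{-1}A'^T$, and so
	\begin{equation*}
		H'=A^{-1}(C'-A'A^{-1}C)=A^{-1}(A^T)^{-1}(A^TC'-A'^TC)=-(A^TA)^{-1}.\qedhere
	\end{equation*}
\end{proof}

\begin{lemma}
	\label{lem:two-sided}
	If $\gamma_v|_{[-r,r]}$ has no pair of conjugate points, then
	\begin{equation*}
		\tr H_v(r)+\tr H_{-v}(r)\geq0.
	\end{equation*}
\end{lemma}

\begin{proof}
	For $w\in v^\perp$ consider the Jacobi fields
	\begin{equation*}
		Y_\pm(t)=C_{\pm v}(t)w-A_{\pm v}(t)H_{\pm v}(r)w
	\end{equation*}
	along $\gamma_{\pm v}$.
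	They satisfy $Y_\pm(0)=w$, $Y_\pm(r)=0$ and $Y_\pm'(0)=-H_{\pm v}(r)w$.
	Integrating by parts,
	\begin{equation*}
		\int_0^r |Y_\pm'|^2-\langle R_{\pm v}Y_\pm,Y_\pm\rangle\d t=\langle H_{\pm v}(r)w,w\rangle.
	\end{equation*}
	Together, $Y_+$ and $Y_-$ form a continuous, piecewise smooth field along $\gamma_v|_{[-r,r]}$ that vanishes at both end points.
	The index form is non-negative on such fields.
	Summing over an orthonormal basis of $v^\perp$ gives the result.
\end{proof}

\subsection{Volume in polar coordinates}

Fix $p\in M$.
Let $S$ be the unit sphere of $T_pM$, with round metric $g_S$ and rotation invariant probability measure $\sigma$.

\begin{definition}
	For $r\geq0$ set
	\begin{equation*}
		V(r)=\vol B(p,r),\qquad W(r)=n\omega_n\int_0^r\int_S\det A_v(t)\d\sigma(v)\d t.
	\end{equation*}
\end{definition}

The determinant is taken with its sign, so $W$ is smooth for all $r$.
If the metric is real analytic, then so is $(t,v)\mapsto\det A_v(t)$ on $\R\times S$, and hence so is $W$.

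By the Gauss lemma, in polar coordinates on $T_pM$,
\begin{equation}
	\label{polar}
	\exp_p^*g=\mathrm dt^2+\langle A_v(t)\,\cdot\,,A_v(t)\,\cdot\,\rangle.
\end{equation}
In particular, $V(r)=W(r)$ for $r\leq\inj(p)$.
For a regular value $y\neq p$ of $\exp_p$, define
\begin{equation*}
	\deg_r(y)=\sum_{\substack{0<t<r,\ v\in S\\ \gamma_v(t)=y}}\sgn\det A_v(t).
\end{equation*}
By Sard's theorem and the area formula, for every $r>0$,
\begin{equation}
	\label{degree}
	W(r)-V(r)=\int_M\left(\deg_r-1_{B(p,r)}\right)\d\vol.
\end{equation}

\section{A volume inequality at one point}
\label{sec:identity}

We treat the Euclidean and spherical models together.
In this section, either $s(t)=t$ for $t>0$, or $s(t)=\sin t$ for $0<t<\pi/2$.
In both cases $(s'/s)'=-s^{-2}$, and the model ball has volume
\begin{equation*}
	V_s(r)=n\omega_n\int_0^r s(t)^m\d t.
\end{equation*}

Relating $(A^TA)^{-1}$ to the volume element by convexity is an idea from the work of Berger and Kazdan \cite{berger-kazdan}, also used by Croke \cite{croke}.
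We need it in the following form.

\begin{lemma}
	\label{lem:amgm}
	For a positive definite symmetric $m\times m$ matrix $P$, let
	\begin{equation*}
		\Phi(P)=\tr P^{-1}+2\sqrt{\det P}-(m+2).
	\end{equation*}
	Then $\Phi(P)\geq0$, with equality if and only if $P=I$.
\end{lemma}

\begin{proof}
	The eigenvalues of $P^{-1}$, together with two copies of $\sqrt{\det P}$, are $m+2$ positive numbers with product 1.
	Their sum is at least $m+2$, with equality only if they all equal 1.
\end{proof}

Suppose that $A_v(t)$ is invertible for all $v\in S$ and $0<t\leq r$.
We define
\begin{equation*}
	\E_s(r)=\int_0^r\int_S\Phi\left(\frac{A_v(t)^TA_v(t)}{s(t)^2}\right)\d\sigma(v)\,\frac{\mathrm dt}{s(t)^2},
	\qquad
	h(r)=\int_S\tr H_v(r)\d\sigma(v).
\end{equation*}
By \eqref{expansions}, the integrand of $\E_s$ is bounded near $t=0$.
By \Cref{lem:amgm}, $\E_s$ is non-negative and non-decreasing.
Moreover, by \eqref{polar},
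\begin{equation}
	\label{equality}
	\E_s(r)=0\quad\Longleftrightarrow\quad \exp_p^*g=\mathrm dt^2+s(t)^2g_S\ \text{ on }\{0<t\leq r\}.
\end{equation}

\begin{proposition}
	\label{prop:identity}
	Suppose that $A_v(t)$ is invertible for all $v\in S$ and $0<t\leq r$, and let $D=W-V_s$.
	Then
	\begin{equation}
		\label{identity}
		\E_s(r)+h(r)=m\frac{s'(r)}{s(r)}+\frac{2}{n\omega_n}\left(\frac{D(r)}{s(r)^{n+1}}+(n+1)\int_0^r\frac{Ds'}{s^{n+2}}\d t\right).
	\end{equation}
\end{proposition}

\begin{proof}
	We have $\det A_v>0$ on $(0,r]$.
	Therefore, by \Cref{lem:derivative},
	\begin{align*}
		\frac{1}{s^2}\Phi\left(\frac{A_v^TA_v}{s^2}\right)
		&=\tr(A_v^TA_v)^{-1}-\frac{m}{s^2}+2\,\frac{\det A_v-s^m}{s^{m+2}}\\
		&=\left(m\frac{s'}{s}-\tr H_v\right)'+2\,\frac{\det A_v-s^m}{s^{n+1}}.
	\end{align*}
	By \eqref{expansions}, $ms'/s-\tr H_v\to0$ uniformly as $t\to0$.
	Integrating over $(0,r)\times S$ gives
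	\begin{equation*}
		\E_s(r)=m\frac{s'(r)}{s(r)}-h(r)+\frac{2}{n\omega_n}\int_0^r\frac{D'}{s^{n+1}}\d t.
	\end{equation*}
	We now integrate by parts.
	There is no boundary term at 0, because $D(t)=O(t^{n+2})$ by \eqref{expansions}.
\end{proof}

Only the term $h(r)$ in \eqref{identity} has no evident sign.
The symmetry $v\mapsto-v$ provides one, and this takes the place of the average over the geodesic flow in the arguments of Hopf and Green.

\begin{corollary}
	\label{cor:finite-radius}
	Suppose that, for every $v\in S$, $\gamma_v|_{[-r,r]}$ has no pair of conjugate points.
	Then $h(r)\geq0$.
	If also $W\leq V_s$ on $[0,r]$, then
	\begin{equation*}
		\E_s(r)\leq m\frac{s'(r)}{s(r)}.
	\end{equation*}
\end{corollary}

\begin{proof}
	Since $\sigma$ is invariant under $v\mapsto-v$, \Cref{lem:two-sided} gives
	\begin{equation*}
		2h(r)=\int_S\tr H_v(r)+\tr H_{-v}(r)\d\sigma(v)\geq0.
	\end{equation*}
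	The second statement follows from \eqref{identity}, because $D\leq0$ and $s'\geq0$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:inequality}]
	As $p$ has no conjugate points, $\exp_p$ is a covering map, and so a diffeomorphism.
	Thus $V=W$.
	Take $s(t)=t$.
	Since $D(t)=O(t^{n+2})$ near 0 and $D(t)\geq-\omega_nt^n$, the integral
	\begin{equation*}
		\Lambda=\int_0^\infty\frac{D(t)}{t^{n+2}}\d t
	\end{equation*}
	exists in $(-\infty,\infty]$.
	We may suppose that it is finite.
	Then $\int_1^\infty V(t)t^{-n-2}\d t<\infty$, so there are $r_j\to\infty$ with $V(r_j)/r_j^{n+1}\to0$, and hence $D(r_j)/r_j^{n+1}\to0$.
	Applying \eqref{identity} at $r_j$ and using $h(r_j)\geq0$, we obtain
	\begin{equation*}
		\frac{2(n+1)}{n\omega_n}\Lambda\geq\lim_{r\to\infty}\E_s(r)\geq0.
	\end{equation*}
	If $\Lambda=0$ then $\E_s$ vanishes identically, and $\exp_p$ is an isometry by \eqref{equality}.
	The converse is clear.
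\end{proof}

\section{The volume function at the injectivity radius}
\label{sec:cut}

The results of \Cref{sec:identity} concern $W$, whereas \eqref{euclidean} concerns $V$.
We now compare the two just beyond the injectivity radius.
The regularity of $V$ was studied by Grimaldi and Pansu \cite{grimaldi-pansu}; see also \cite{fogagnolo-mantegazza} and the references there.

\begin{proposition}
	\label{prop:not-smooth}
	Suppose that $r_0=\inj(p)<\infty$ and that $p$ has no degenerate cut point at distance $r_0$.
	Then $V$ is not of class $C^{3n}$ on any neighbourhood of $r_0$.
\end{proposition}

We evaluate \eqref{degree} using once broken geodesics, as in the finite dimensional approximation of path space \cite{milnor}.
Choose $\rho\in(r_0/2,r_0)$ so close to $r_0$ that
\begin{equation*}
	2(r_0-\rho)<\inj(x)\quad\text{whenever }d(p,x)\leq r_0.
\end{equation*}
Set $r_1=2r_0-\rho$.
For $v\in S$ and $y\in M$ with $d(p,y)>\rho$, define
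\begin{equation*}
	L(v,y)=\rho+d(\gamma_v(\rho),y).
\end{equation*}
Then $L$ is smooth on the set where $L<r_1$.
The minimum of $L(\cdot,y)$ is $d(p,y)$, and it is attained exactly at the initial vectors of the minimising geodesics from $p$ to $y$.

\begin{lemma}
	\label{lem:critical-points}
	Let $d(p,y)>\rho$ and $0<t<r_1$.
	Then $v$ is a critical point of $L(\cdot,y)$ with value $t$ if and only if $\gamma_v(t)=y$.
	The Hessian $Q_v(t)$ of $L(\cdot,\gamma_v(t))$ at such a point has the following properties.
	\begin{enumerate}
		\item \label{item:sign} $Q_v(t)$ has the same nullity as $A_v(t)$, and $\sgn\det Q_v(t)=\sgn\det A_v(t)$.
		\item \label{item:decreasing} $Q_v'(t)$ is negative definite.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The map $v\mapsto\gamma_v(\rho)$ is a diffeomorphism onto $\partial B(p,\rho)$.
	So $v$ is critical if and only if the minimising geodesic from $\gamma_v(\rho)$ to $y$ is normal to this sphere.
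	That geodesic has length less than $r_1-\rho<2\rho$.
	If it started along the inner normal it would end in $B(p,\rho)$, and so it must continue $\gamma_v$.
	Conversely, if $\gamma_v(t)=y$ then $t>\rho$ and $\gamma_v|_{[\rho,t]}$ is minimising, by the choice of $\rho$.
	Thus $v$ is critical with value $t$.

	Let $\tilde v=\gamma_v'(\rho)$.
	The function $d(p,\cdot)+d(\cdot,y)$ has a critical point at $\gamma_v(\rho)$, where its Hessian on $\tilde v^\perp$ is
	\begin{equation*}
		K(t)=A_v'(\rho)A_v(\rho)^{-1}+H_{\tilde v}(t-\rho).
	\end{equation*}
	Hence $Q_v(t)=A_v(\rho)^TK(t)A_v(\rho)$, and \eqref{item:decreasing} follows from \Cref{lem:derivative}.
	Solving the Jacobi equation from time $\rho$ gives
	\begin{equation*}
		A_v(t)=C_{\tilde v}(t-\rho)A_v(\rho)+A_{\tilde v}(t-\rho)A_v'(\rho)=A_{\tilde v}(t-\rho)K(t)A_v(\rho).
	\end{equation*}
	Both $A_v(\rho)$ and $A_{\tilde v}(t-\rho)$ have positive determinant, which proves \eqref{item:sign}.
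\end{proof}

In the absence of degenerate cut points, $L$ reduces to finitely many functions of one variable.

\begin{lemma}
	\label{lem:reduction}
	Assume the hypotheses of \Cref{prop:not-smooth}.
	Let $d(p,q)=r_0$ and let $v_1,\ldots,v_k$ be the initial vectors of the minimising geodesics from $p$ to $q$.
	There exist $\eta,\delta>0$, an open neighbourhood $N$ of $q$ and smooth functions $f_i\colon[-\eta,\eta]\times N\to\R$, $1\leq i\leq k$, with the following properties.
	\begin{enumerate}
		\item \label{item:minimum} $f_i(\cdot,q)$ attains its minimum value $r_0$ at $0$.
		\item \label{item:components} If $y\in N$ is a regular value of $\exp_p$ and $r<r_0+\delta$, then $\deg_r(y)$ is the sum over $i$ of the number of components of $\{\tau: f_i(\tau,y)<r\}$.
		This sum is at least 1 when $d(p,y)<r$.
		\item \label{item:beyond} If $q$ is conjugate to $p$ along $\gamma_{v_1}$, there is a $c>0$ such that $y_\epsilon=\gamma_{v_1}(r_0+\epsilon)$ satisfies
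		\begin{equation*}
			f_1(0,y_\epsilon)=r_0+\epsilon,\qquad \partial_\tau f_1(0,y_\epsilon)=0,\qquad \partial_\tau^2f_1(0,y_\epsilon)\leq-c\epsilon
		\end{equation*}
		for all sufficiently small $\epsilon\geq0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Whether or not $q$ is a cut point, $k$ is finite and each $Q_{v_i}(r_0)$ is positive semi-definite with nullity at most 1.
	Choose coordinates $(\tau,u)\in\R\times\R^{m-1}$ on $S$, centred at $v_i$, in which $\partial_u^2L(v_i,q)$ is positive definite.
	If $Q_{v_i}(r_0)$ has a kernel, we arrange that it is spanned by $\partial_\tau$.
	When $m=1$ the variable $u$ is absent.

	By the implicit function theorem there are disjoint boxes
	\begin{equation*}
		U_i=\{|\tau|\leq\eta,\ |u|\leq\eta'\}
	\end{equation*}
	and a neighbourhood $N$ of $q$ such that, for $|\tau|\leq\eta$ and $y\in N$, the equation $\partial_uL=0$ has a unique solution $u_i(\tau,y)$ in $U_i$, which is smooth.
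	We may suppose that $d(p,\cdot)>\rho$ on $N$, and that $L<r_1$ and $\partial_u^2L$ is positive definite on $U_i\times N$.
	Set
	\begin{equation*}
		f_i(\tau,y)=L((\tau,u_i(\tau,y)),y).
	\end{equation*}
	Then \eqref{item:minimum} holds.
	The critical points of $L(\cdot,y)$ in $U_i$ correspond to those of $f_i(\cdot,y)$, with the same values.
	Also, $\partial_\tau^2f_i$ is the Schur complement of $\partial_u^2L$ in the Hessian of $L$.
	It is therefore at most $\partial_\tau^2L$, and has the same sign as the determinant of that Hessian.

	The $v_i$ are the only minima of $L(\cdot,q)$.
	After shrinking $N$, there is thus a $0<\delta<r_1-r_0$ such that, for all $y\in N$, we have $f_i(\pm\eta,y)>r_0+\delta$ and $L(\cdot,y)>r_0+\delta$ outside the boxes.
	Let $y$ and $r$ be as in \eqref{item:components}.
	By \Cref{lem:critical-points}, the critical points of each $f_i(\cdot,y)$ are non-degenerate, and $\deg_r(y)$ counts those with value less than $r$, local minima positively and local maxima negatively.
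	Each component of $\{f_i(\cdot,y)<r\}$ is an open interval with $f_i=r$ at both end points, and so contributes exactly 1.
	If $d(p,y)<r$, a minimum of $L(\cdot,y)$ is a critical point with value less than $r$, so there is at least one component.
	This proves \eqref{item:components}.

	For \eqref{item:beyond}, \Cref{lem:critical-points} shows that $v_1$ is a critical point of $L(\cdot,y_\epsilon)$ with value $r_0+\epsilon$.
	Hence $u_1(0,y_\epsilon)=0$, which gives the two equalities.
	Finally,
	\begin{equation*}
		\partial_\tau^2f_1(0,y_\epsilon)\leq\langle Q_{v_1}(r_0+\epsilon)\partial_\tau,\partial_\tau\rangle.
	\end{equation*}
	The right hand side vanishes at $\epsilon=0$ and has negative derivative there, by \Cref{lem:critical-points} \eqref{item:decreasing}.
\end{proof}

\begin{proof}[Proof of \Cref{prop:not-smooth}]
	We first show that the integrand in \eqref{degree} is non-negative for $r$ close to $r_0$.
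	Finitely many of the neighbourhoods in \Cref{lem:reduction} cover the compact set $\{d(p,\cdot)=r_0\}$.
	Choose $\delta>0$, smaller than the corresponding constants, such that they also cover $\{|d(p,\cdot)-r_0|\leq\delta\}$, and let $r_0<r<r_0+\delta$.
	On these neighbourhoods the integrand is non-negative almost everywhere, by \Cref{lem:reduction} \eqref{item:components}.
	Elsewhere it vanishes.
	Indeed, $d(p,\gamma_v(t))>r_0-\delta$ for $r_0\leq t<r$, so a point of $B(p,r_0-\delta)$ is reached before time $r$ only by its unique minimising geodesic.
	A point outside $B(p,r)$ is not reached at all.

	Now let $q$ be a cut point at distance $r_0$, and use the notation of \Cref{lem:reduction}.
	Either $k\geq2$, or $q$ is conjugate to $p$ along $\gamma_{v_1}$.
	In each case we find $c'>0$ and, for all small $\epsilon>0$, a radius $r\in(r_0,r_0+\epsilon]$ and a ball of radius $c'\epsilon^3$ near $q$ on which $\deg_r\geq2$ almost everywhere.

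	If $k\geq2$, take $r=r_0+\epsilon$.
	Then $f_1(0,y)<r$ and $f_2(0,y)<r$ whenever $d(y,q)<c'\epsilon$, provided $c'$ is small.

	In the conjugate case, \Cref{lem:reduction} \eqref{item:minimum} and \eqref{item:beyond} show that $f_1(\cdot,q)$ has a minimum at 0 with vanishing second derivative.
	Its third derivative vanishes there too, so $\partial_\tau^3f_1(0,y_\epsilon)=O(\epsilon)$.
	By Taylor's theorem,
	\begin{equation*}
		f_1(\pm\epsilon,y_\epsilon)\leq r_0+\epsilon-\tfrac{c}{2}\epsilon^3+O(\epsilon^4).
	\end{equation*}
	Take $r=r_0+\epsilon-c\epsilon^3/4$.
	If $c'$ and $\epsilon$ are small, then
	\begin{equation*}
		f_1(\pm\epsilon,y)<r<f_1(0,y)\quad\text{whenever }d(y,y_\epsilon)<c'\epsilon^3.
	\end{equation*}
	For such $y$ the set $\{f_1(\cdot,y)<r\}$ has at least two components, as required.

	By \eqref{degree}, there is a $c''>0$ such that
	\begin{equation*}
		W(r)-V(r)\geq c''\epsilon^{3n}\geq c''(r-r_0)^{3n}
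	\end{equation*}
	for radii $r>r_0$ arbitrarily close to $r_0$.
	However, $W$ is smooth and $W-V$ vanishes on $[0,r_0]$.
	If $V$ were $C^{3n}$ near $r_0$, we would have $W(r)-V(r)=o((r-r_0)^{3n})$, a contradiction.
\end{proof}

At a degenerate cut point the integrand in \eqref{degree} can be negative, as happens on the round 2-sphere.
Contributions from different cut points might then cancel, and we do not know how to exclude this.

\section{The volume conjecture}
\label{sec:conjecture}

\begin{lemma}
	\label{lem:local-isometry}
	If $p$ is disconjugate and $W(r)\leq\omega_nr^n$ for all $r>0$, then $\exp_p\colon T_pM\to M$ is a surjective local isometry.
\end{lemma}

\begin{proof}
	Take $s(t)=t$.
	By \Cref{cor:finite-radius}, $\E_s(r)\leq m/r$ for every $r>0$.
	Since $\E_s$ is non-negative and non-decreasing, it vanishes identically.
	Thus $\exp_p$ is a local isometry by \eqref{equality}.
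	It is surjective because $M$ is complete and connected.
\end{proof}

\begin{proof}[Proof of \Cref{thm:one-point}]
	Since $\exp_p$ is a local diffeomorphism, only finitely many minimising geodesics join $p$ to any given point.
	So $p$ has no degenerate cut points.
	In \eqref{item:all-radii} the function $V$ is smooth, and \Cref{prop:not-smooth} gives $\inj(p)=\infty$.
	Hence $\exp_p$ is a diffeomorphism and $W(r)=V(r)=\omega_nr^n$ for all $r$.
	By \Cref{lem:local-isometry}, $\exp_p$ is an isometry.

	In \eqref{item:analytic} the function $W$ is real analytic and agrees with $\omega_nr^n$ for small $r$, and therefore for all $r$.
	By \Cref{lem:local-isometry}, $M$ is flat.
\end{proof}

\begin{proof}[Proof of \Cref{thm:global}]
	Suppose that $M$ is not isometric to $\R^n$.
	By \Cref{thm:one-point} \eqref{item:all-radii}, no point is disconjugate.
	In particular there is a pair of conjugate points, and each of them has finite injectivity radius.
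	The volume function is smooth at every centre, so the second statement follows from \Cref{prop:not-smooth}.
\end{proof}

\section{Other space forms and examples}
\label{sec:space-forms}

The first two subsections prove \Cref{thm:space-forms}.

\subsection{The sphere}

Under the hypotheses of the first part of \Cref{thm:space-forms}, $\inj(p)\geq\pi/2$ and so $V=W$ on $[0,\pi/2]$.
For $r<\pi/2$, each $\gamma_v|_{[-r,r]}$ lies in the interior of a minimising geodesic, and hence has no pair of conjugate points.
\Cref{cor:finite-radius} with $s(t)=\sin t$ gives
\begin{equation*}
	\E_s(r)\leq m\cot r.
\end{equation*}
Letting $r\to\pi/2$ shows that $\E_s$ vanishes identically.
By \eqref{equality}, the metric on $B(p,\pi/2)$ is $\mathrm dt^2+\sin^2t\,g_S$, which is that of an open unit hemisphere.

\subsection{Hyperbolic space}

Let $n\geq3$ and let $S$ be the unit sphere of $\R^n$.
Since $\dim S\geq2$, there is a smooth divergence free vector field on $S$ that is not a Killing field.
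Denote its flow by $\psi_a$, and fix a non-zero smooth function $\chi$ with support in $(1,2)$.
For small $\epsilon>0$ consider
\begin{equation}
	\label{twisted}
	g_\epsilon=\mathrm dt^2+f(t)^2\,\psi_{\epsilon\chi(t)}^*g_S,
\end{equation}
with $f(t)=\sinh t$.
This is a smooth complete metric on $\R^n$, and $t$ is the distance to the origin.
Each $\psi_a$ preserves volume, so the balls centred at the origin have hyperbolic volume.

The metric is hyperbolic outside a fixed compact set and converges smoothly to the hyperbolic metric as $\epsilon\to0$.
It therefore has negative sectional curvature for small $\epsilon$.
If its curvature were constant, its expression in these geodesic polar coordinates would be $\mathrm dt^2+f(t)^2g_S$.
This is not the case, because the $\psi_{\epsilon\chi(t)}$ are not all isometries.

\subsection{The hypotheses of the one-point theorem}

Taking $f(t)=t$ in \eqref{twisted} gives a non-flat metric for which every ray from the origin is minimising and every ball centred at the origin has Euclidean volume.
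Thus in \Cref{thm:one-point} it is not enough that no point is conjugate to $p$.
Pairs of conjugate points on opposite sides of $p$ must be excluded too.

Finally, let $f$ be smooth and convex, with $f(t)=t$ on $[0,1]$ but not on $[0,\infty)$.
The metric $\mathrm dt^2+f(t)^2g_S$ has non-positive curvature, so every point is disconjugate.
It is Euclidean near the origin but is not flat.
Hence analyticity cannot be dropped from \Cref{thm:one-point} \eqref{item:analytic} as long as only one centre is used.

\begin{thebibliography}{99}

\bibitem{bangert-emmerich}
V.~Bangert and P.~Emmerich.
\emph{Area growth and rigidity of surfaces without conjugate points}.
J. Differential Geom. 94 (2013), 367--385.

\bibitem{berger-kazdan}
M.~Berger and J.~L.~Kazdan.
\emph{A Sturm--Liouville inequality with applications to an isoperimetric inequality for volume in terms of injectivity radius, and to Wiedersehen manifolds}.
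In: General Inequalities 2, Birkh\"auser, 1980, 367--377.

\bibitem{croke}
C.~B.~Croke.
\emph{Volumes of balls in manifolds without conjugate points}.
Internat. J. Math. 3 (1992), 455--467.

\bibitem{fogagnolo-mantegazza}
M.~Fogagnolo and C.~Mantegazza.
\emph{On the volume of balls and spheres in Riemannian manifolds}.
arXiv:2612.46370.

\bibitem{gray}
A.~Gray.
\emph{The volume of a small geodesic ball of a Riemannian manifold}.
Michigan Math. J. 20 (1973), 329--344.

\bibitem{gray-vanhecke}
A.~Gray and L.~Vanhecke.
\emph{Riemannian geometry as determined by the volumes of small geodesic balls}.
Acta Math. 142 (1979), 157--198.

\bibitem{green}
L.~W.~Green.
\emph{A theorem of E.~Hopf}.
Michigan Math. J. 5 (1958), 31--34.

\bibitem{grimaldi-pansu}
R.~Grimaldi and P.~Pansu.
\emph{Sur la r\'egularit\'e de la fonction croissance d'une vari\'et\'e riemannienne}.
Geom. Dedicata 50 (1994), 301--307.

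\bibitem{gmt}
C.~Guillarmou, M.~Mazzucchelli and L.~Tzou.
\emph{Asymptotically Euclidean metrics without conjugate points are flat}.
arXiv:1909.01488.

\bibitem{hopf}
E.~Hopf.
\emph{Closed surfaces without conjugate points}.
Proc. Nat. Acad. Sci. U.S.A. 34 (1948), 47--51.

\bibitem{innami}
N.~Innami.
\emph{The $n$-plane with integral curvature zero and without conjugate points}.
Proc. Japan Acad. Ser. A 62 (1986), 282--284.

\bibitem{kowalski}
O.~Kowalski.
\emph{Additive volume invariants of Riemannian manifolds}.
Acta Math. 145 (1980), 205--225.

\bibitem{li}
R.~Li.
\emph{Berger's volume conjectures}.
arXiv:2612.35028.

\bibitem{milnor}
J.~Milnor.
\emph{Morse theory}.
Princeton University Press, 1963.

\bibitem{park}
J.~Park.
\emph{4-dimensional space forms as determined by the volumes of small geodesic balls}.
arXiv:2404.15665.

\bibitem{sakai}
T.~Sakai.
\emph{Riemannian geometry}.
American Mathematical Society, 1996.

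\bibitem{sturm}
K.-T.~Sturm.
\emph{The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces}.
arXiv:1208.0434.

\end{thebibliography}

\end{document}
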